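\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Fractional heat conduction in the kinetic FPUT lattice]{Fluid Approximation in Phonon Transport:\\ Fourier's Law Fails for the Kinetic FPUT-$\beta$ Lattice\\ in Every Dimension}
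\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the law of heat conduction given by the linearised phonon Boltzmann equation of the Fermi--Pasta--Ulam--Tsingou $\beta$-lattice in every dimension $d\ge2$. It is never Fourier's law. The energy current correlation decays like $t^{-3d/(3d+2)}$, so the Green--Kubo conductivity is infinite. At large scales the temperature solves a \emph{fractional} heat equation of order $(6d+2)/(3d+2)$, which is $7/4$ in the plane and $20/11$ in space. The limiting coefficients are explicit, the initial data need not be well-prepared, and isotopic disorder leaves the limit unchanged. Such results were known only for the chain. The proof adapts the `fluid mode' method of Bouin and Mouhot. It rests on a weighted coercivity estimate for the four-phonon collision operator and on a sharp description of the collisions of long waves.
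\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In an insulating crystal, heat is carried by the vibrations of the lattice. Peierls~\cite{Pei} described them as a gas of \emph{phonons}, whose collisions are caused by the anharmonic part of the forces. His Boltzmann equation is still the basic tool for computing thermal conductivities; see~\cite{Sp1} for a mathematical account and~\cite{BLR} for the wider problem of deriving Fourier's law. Pomeranchuk~\cite{Pom} and Herring~\cite{Her} pointed out that the finiteness of the result is decided by the longest waves, which hardly collide. For lattices that conserve momentum, the accepted picture~\cite{LLP} is that the conductivity
\begin{enumerate}
\item diverges like a power of the size of the sample when $d=1$,
\item diverges logarithmically when $d=2$,
\item is finite when $d\ge3$.
\end{enumerate}
This trichotomy is proved, for the Green--Kubo formula, when the anharmonicity is replaced by a conservative noise~\cite{BBO}. For the collision operator of an actual anharmonic lattice, the first item was proved by Lukkarinen and Spohn~\cite{LS} for the FPUT-$\beta$ chain. To our knowledge the question has remained open for $d\ge2$. We answer it for the FPUT-$\beta$ lattice, and find that its kinetic equation obeys neither the second item nor the third.

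The lattice has scalar displacements $(z_x)_{x\in\Z^d}$ and Hamiltonian
\[
\sum_x \frac12\dot z_x^2+\sum_{x\sim y}\Big[\frac12(z_x-z_y)^2+\frac\beta4(z_x-z_y)^4\Big],
\]
where the second sum is over nearest-neighbour bonds. Wave numbers belong to $\T^d=(\R/2\pi\Z)^d$, which we identify with $[-\pi,\pi)^d$. Greek indices refer to coordinates, and $\hat u:=u/|u|$. The dispersion relation, the group velocity and an auxiliary unit vector of $\C^d$ are
\[
\omega(k):=\Big(\sum_{\alpha=1}^d(2-2\cos k_\alpha)\Big)^{\frac12},\qquad v:=\nabla\omega,\qquad n_\alpha(k):=\frac{e^{ik_\alpha}-1}{\omega(k)}.
\]
Since $\omega$ is strictly subadditive (Lemma~\ref{lem:defect}), one phonon cannot split into several. The only four-phonon collisions are therefore those with
\[
k_1+k_2=k_3+k_4\ \text{ in }\T^d,\qquad \Omega:=\omega_1+\omega_2-\omega_3-\omega_4=0,
\]
where $f_j$ stands for $f(k_j)$. Umklapp processes are included. In kinetic units, the \emph{phonon Boltzmann equation} for the density $W(t,x,k)$, $x\in\R^d$, is
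\[
\partial_tW_1+v_1\cdot\nabla_xW_1=\iint B\,\delta(\Omega)\prod_{j=1}^4(\omega_jW_j)\Big(\frac1{W_1}+\frac1{W_2}-\frac1{W_3}-\frac1{W_4}\Big)\dd k_3\dd k_4,
\]
with the vertex
\[
B:=\Big|\sum_\alpha n_\alpha(k_1)n_\alpha(k_2)\overline{n_\alpha(k_3)n_\alpha(k_4)}\Big|^2\le1 .
\]
Here $\delta(\Omega)$ is surface measure divided by $|\nabla\Omega|$ on the hypersurface
\[
\mathcal R:=\{\Omega=0,\ \nabla\Omega\ne0,\ k_j\ne0\text{ for all }j\}.
\]
The \emph{collision measure} $\fm:=B\,\delta(\Omega)\dd k_1\dd k_3\dd k_4$ is invariant under the exchanges $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$.

Thermal equilibrium is $W=1/\omega$. Writing $W=(1+h)/\omega$ and keeping the linear terms, we obtain the equation studied in this paper:
\begin{equation}\label{eq:kin}
\partial_th+v\cdot\nabla_xh+Lh=0 .
\end{equation}
The operator $L$ is the one associated in $L^2(\T^d)$ with the form
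\begin{equation}\label{eq:form}
\cD(h):=\frac14\int|\Delta(\omega h)|^2\dd\fm,\qquad \Delta f:=f_1+f_2-f_3-f_4 .
\end{equation}
The null vectors $1$ and $1/\omega$ express the conservation of energy and of the number of phonons. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\T^d,\mathrm dk)$. Up to a constant, the \emph{Green--Kubo conductivity} in the direction $\sigma\in\Sp^{d-1}$ is the time integral of
\[
C(t):=\big\langle e^{-tL}(v\cdot\sigma),\,v\cdot\sigma\big\rangle .
\]

We first isolate the properties of the form that govern the macroscopic behaviour. Let $d\ge2$ and $a>d$, and let $L^2_a$ be the Hilbert space with norm $\|h\|_a^2:=\int\omega^a|h|^2\dd k$.

\begin{hypothesis}[Conservation laws and symmetries]\label{h1}
$\cD:L^2_a\to[0,+\infty]$ is a lower semicontinuous Hermitian quadratic form, finite on bounded functions. It is invariant under complex conjugation and under $k\mapsto-k$, and $\cD(1)=\cD(1/\omega)=0$.
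\end{hypothesis}

The restriction of $\cD$ to $L^2(\T^d)$ is then closed and densely defined, so it defines a self-adjoint operator $L\ge0$. We write $\cD(h,g)$ for the sesquilinear form, and $\cP$ for the orthogonal projection of $L^2_a$ onto the span of $1$ and $1/\omega$.

\begin{hypothesis}[Weighted coercivity]\label{h2}
For all $h\in L^2_a$, $\ \|h-\cP h\|_a^2\lesssim\cD(h)$.
\end{hypothesis}

\begin{hypothesis}[Amplitude of collisions for long waves]\label{h3}
If $r$ is small and $h$ is supported in $\{|k|\le r\}$, then $\cD(h)\lesssim r^{a+d-2}\|\omega h\|_\infty^2$.
\end{hypothesis}

\begin{hypothesis}[Scaling of the collision operator]\label{h4}
There is a continuous, positive and even function $\nu_0$ on $\R^d\setminus\{0\}$, homogeneous of degree $a$, with the following property. For $\varphi\in C_c(\R^d\setminus\{0\})$ and $\varphi_r:=\varphi(\cdot/r)$,
\[
\Big|\cD(h,\varphi_r)-\int\nu_0\,h\,\overline{\varphi_r}\dd k\Big|\le o\big(r^{\frac{a+d}2}\big)\Big(\cD(h)^{\frac12}+\|h\|_a\Big)\quad\text{as }r\to0,
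\]
uniformly over $h\in L^2_a$ with $\cD(h)<\infty$.
\end{hypothesis}

At spatial frequency $\eta\sigma$, transport and collisions balance at wave numbers of size $\eta^{1/a}$. Accordingly we set
\begin{equation}\label{eq:scales}
\zeta:=1+\frac da\in(1,2),\qquad r:=\eta^{\frac1a},\qquad \theta:=\eta^\zeta=\eta r^d=r^{a+d}.
\end{equation}
We also define, for $j=0,1,2$,
\begin{equation}\label{eq:kappa}
\fq(u):=\frac{\nu_0(u)(\hat u\cdot\sigma)^2}{\nu_0(u)^2+(\hat u\cdot\sigma)^2},\qquad I_j:=\int_{\R^d}\frac{\fq(u)}{|u|^j}\dd u,\qquad \kappa(\sigma):=\frac1{(2\pi)^d}\Big(I_0-\frac{I_1^2}{I_2}\Big).
\end{equation}
The integrals converge and are continuous in $\sigma$, because $\fq\le\min(\nu_0,1/\nu_0)$ and $a>d$. The \emph{diffusion coefficient} $\kappa$ is positive by the strict Cauchy--Schwarz inequality. When $d\ge3$ the function $1/\omega$ is square integrable, and we put $\fn:=1/\omega-(2\pi)^{-d}\int\omega^{-1}\dd k$.

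Our first result provides approximate eigenfunctions of the adjoint of $L+i\eta\,v\cdot\sigma$.

\begin{lemma}[Construction of the fluid modes]\label{lem:mode}
Assume Hypotheses~\ref{h1}--\ref{h4} and fix $\sigma$. There are $\phi_\eta\in\Dom(L)$ such that, as $\eta\to0$,
\[
\|\phi_\eta-1\|\to0,\qquad \big\|(L-i\eta\,v\cdot\sigma-\kappa\theta)\phi_\eta\big\|=o(\theta).
\]
When $d\ge3$ there are also $\phi'_\eta\in\Dom(L)$ such that, with $\theta':=\theta r^{-2}$ and $\kappa':=I_2/\|\fn\|^2$,
\[
\|\phi'_\eta-\fn\|\to0,\qquad \big\|(L-i\eta\,v\cdot\sigma-\kappa'\theta')\phi'_\eta\big\|=o(\theta').
\]
\end{lemma}

The coefficients are identified by looking at the modes in the variable $u=k/r$.

\begin{lemma}[Rescaled limit]\label{lem:resc}
Assume Hypotheses~\ref{h1}--\ref{h4}. Let $\eta\to0$ and let $\psi_\eta\in\Dom(L)$ satisfy
\[
(L-i\eta\,v\cdot\sigma)\psi_\eta=\theta F_\eta,\qquad \|\psi_\eta\|\lesssim1,\qquad\cD(\psi_\eta)\lesssim\theta,\qquad r^{\frac d2}\|F_\eta\|\to0 .
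\]
Write $\cP\psi_\eta=T_\eta+M_\eta r/\omega$. Then $(T_\eta,M_\eta)$ is bounded. Along any sequence on which it converges to some $(T,M)$, we have
\begin{gather}
\psi_\eta(ru)\rightharpoonup\frac{\nu_0(u)}{\nu_0(u)-i\,\hat u\cdot\sigma}\Big(T+\frac M{|u|}\Big)\quad\text{in }L^2_{\rm loc}(\R^d\setminus\{0\}),\label{eq:profile}\\
\liminf_{\eta\to0}\frac{\cD(\psi_\eta)}\theta\ge\int_{\R^d}\fq(u)\Big|T+\frac M{|u|}\Big|^2\dd u .\label{eq:liminf}
\end{gather}
Moreover the truncated invariants $g_j:=(r/\omega)^j\,\mathbf 1_{|k|>\delta r}$, $j=0,1$, satisfy
\begin{equation}\label{eq:flux}
\lim_{\delta\to0}\ \limsup_{\eta\to0}\ \big|\langle F_\eta,g_j\rangle-I_jT-I_{j+1}M\big|=0 .
\end{equation}
\end{lemma}

\begin{theorem}[Fluid approximation and decay of correlations]\label{theo:abs}
Assume Hypotheses~\ref{h1}--\ref{h4}.
\begin{itemize}
\item[(i)] Let $h^{\rm in}\in L^2(\R^d\times\T^d)$, and let $h_\varepsilon$ solve the rescaled equation
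\[
\varepsilon^\zeta\partial_th_\varepsilon+\varepsilon v\cdot\nabla_xh_\varepsilon+Lh_\varepsilon=0,\qquad h_\varepsilon(0)=h^{\rm in}.
\]
With $\mathcal F$ the Fourier transform in $x$, let $\mathsf T(t,x)$ solve the fractional heat equation
\begin{equation}\label{eq:frac}
\partial_t\mathcal F\mathsf T+\kappa(\hat\xi)\,|\xi|^\zeta\,\mathcal F\mathsf T=0,\qquad \mathsf T(0)=\frac1{(2\pi)^d}\int h^{\rm in}\dd k .
\end{equation}
Then, for every $t_0>0$,
\[
\sup_{t\ge t_0}\|h_\varepsilon(t)-\mathsf T(t)\|_{L^2(\R^d\times\T^d)}\xrightarrow[\varepsilon\to0]{}0 .
\]
The energy density $(2\pi)^{-d}\int h_\varepsilon\dd k$ converges to $\mathsf T$ in $L^2(\R^d)$ uniformly for $t\ge0$.
\item[(ii)] As $t\to\infty$,
\[
C(t)\sim t^{-\frac da}\int_{\R^d}(\hat u\cdot\sigma)^2e^{-\nu_0(u)}\dd u .
\]
\end{itemize}
\end{theorem}

Our main result is that the lattice satisfies the four hypotheses. Set $g(e):=\sum_\alpha e_\alpha^4$, and let $|\mathbb B^{d-1}|$ be the volume of the unit ball of $\R^{d-1}$.

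\begin{theorem}[FPUT-$\beta$ lattice]\label{theo:fput}
Let $d\ge2$. The form~\eqref{eq:form} satisfies Hypotheses~\ref{h1}--\ref{h4} with $a=d+\frac23$ and
\begin{equation}\label{eq:nu0}
\nu_0(u)=c_d\int_{\Sp^{d-1}}\Big(\sum_\alpha u_\alpha e_\alpha^3\Big)^2\,\frac{(|u|-u\cdot e)^{d-\frac43}}{g(e)^{\frac{3d+1}6}}\dd e,
\end{equation}
where
\[
c_d:=\frac{3d-1}9\,4^d\,|\mathbb B^{d-1}|\,\mathrm{Beta}\Big(\frac13,\frac13\Big)\,\mathrm{Beta}\Big(\frac{3d+1}6,\frac{d+1}2\Big).
\]
Consequently $C(t)$ is asymptotic to a positive multiple of $t^{-\frac{3d}{3d+2}}$, and the Green--Kubo conductivity is infinite. The macroscopic limit of~\eqref{eq:kin} is~\eqref{eq:frac} with
\[
\zeta=\frac{6d+2}{3d+2}.
\]
\end{theorem}

By~\eqref{eq:frac}, a temperature wave of wavelength $N$ relaxes with an apparent conductivity of order $N^{2-\zeta}$. The exponents in low dimension are as follows; the first line recalls the known case.
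\[
\begin{array}{c|cccc}
d&\text{collision frequency}&C(t)&\zeta&\text{apparent conductivity}\\\hline
1&|k|^{5/3}&t^{-3/5}&8/5&N^{2/5}\\
2&|k|^{8/3}&t^{-3/4}&7/4&N^{1/4}\\
3&|k|^{11/3}&t^{-9/11}&20/11&N^{2/11}
\end{array}
\]

Weakly random masses produce elastic scattering of phonons~\cite{LS0}. Adding this mechanism does not restore Fourier's law.

\begin{corollary}[Isotopic disorder]\label{cor:iso}
For any $c\ge0$, Theorem~\ref{theo:fput} remains true, with the same $a$, $\nu_0$ and $\kappa$, if one adds to~\eqref{eq:form} the form
\[
\cD_{\rm iso}(h):=c\iint\omega(k)^2\,\delta\big(\omega(k)-\omega(k')\big)\,|h(k)-h(k')|^2\dd k\dd k'.
\]
\end{corollary}

The closest earlier works concern the chain. Pereverzev~\cite{Per} predicted the exponents $5/3$ and $3/5$. Lukkarinen and Spohn~\cite{LS} proved them, using a resolvent expansion and a Tauberian argument. Mellet and Merino-Aceituno~\cite{MM} derived the fractional heat equation of order $8/5$. They also found that the conservation of the phonon number modifies the coefficient, as the term $I_1^2/I_2$ does in~\eqref{eq:kappa}. For recent work on the chain, including the nonlinear equation near non-singular equilibria, see~\cite{GLM,MX}. In higher dimension, Bricmont and Kupiainen~\cite{BK} obtained diffusive behaviour for a \emph{pinned} model, which has no acoustic waves, and Spohn~\cite{Sp2} classified the collisional invariants.

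The method is taken from Bouin and Mouhot~\cite{BM}; see also~\cite{BKM} for equations with several invariants. Their idea is to recover a spectral gap by means of a weight, and to construct a fluid mode of the adjoint operator by energy estimates. The eigenvalue is read off from the rescaled mode, using truncated invariants, and the kinetic equation is then tested against the mode. Here small wave numbers take the place of their large velocities. We make one change. Their mode is an exact eigenfunction of a weighted problem, controlled by pointwise bounds. Ours is an approximate eigenfunction, and an energy identity replaces the pointwise bounds. This allows us to work with upper bounds on the collision frequency that hold only on average. The use of an auxiliary adjoint problem in fractional limits goes back to Mellet~\cite{Mel}.

The new analysis lies in the proof of the hypotheses. A phonon of small wave number $k$ can collide only if its three partners almost satisfy a three-phonon resonance, and exact three-phonon resonances do not exist. We show that the dominant partners have size $|k|^{1/3}$, as in the chain, and are aligned with each other to within an angle $|k|^{1/3}$. Each transverse dimension then costs one full power of $|k|$ in the collision frequency. This exactly offsets the gain in the density of states, which is why the anomaly persists in every dimension.

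Section~\ref{sec:conv} deduces Theorem~\ref{theo:abs} from Lemma~\ref{lem:mode}. Section~\ref{sec:mode} deduces that lemma from Lemma~\ref{lem:resc}, which is proved in Section~\ref{sec:resc}. Sections~\ref{sec:geo} and~\ref{sec:long} study the collision measure. Section~\ref{sec:hyp} proves Theorem~\ref{theo:fput} and Corollary~\ref{cor:iso}, and Section~\ref{sec:rem} discusses the scope of the results.

\section{Proof of Theorem~\ref{theo:abs} (convergence)}\label{sec:conv}

We take Lemma~\ref{lem:mode} for granted in this section. From now on we abbreviate $v_\sigma:=v\cdot\sigma$ and $\hat u_\sigma:=\hat u\cdot\sigma$. We shall often use that $|v|\le1$, that $\omega(k)\asymp|k|$, and that $v(ru)\to\hat u$ and $\omega(ru)/r\to|u|$ as $r\to0$. Functions of $u=k/r$ are extended by zero outside $r^{-1}[-\pi,\pi)^d$.

\subsection{Testing against the fluid modes}

Fix $\sigma$, and consider the contraction semigroup $S_\eta(s):=e^{-s(L+i\eta v_\sigma)}$. For $f\in L^2(\T^d)$, Lemma~\ref{lem:mode} gives
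\[
\frac{\rm d}{{\rm d}s}\langle S_\eta(s)f,\phi_\eta\rangle=-\kappa\theta\,\langle S_\eta(s)f,\phi_\eta\rangle+o(\theta)\|f\|,
\]
uniformly in $s$ and $f$. We integrate this equation and use $\kappa>0$ and $\phi_\eta\to1$:
\begin{equation}\label{eq:energy-density}
\sup_{s\ge0}\big|\langle S_\eta(s)f,1\rangle-e^{-\kappa\theta s}\langle f,1\rangle\big|\le o(1)\|f\| .
\end{equation}
In other words, $S_\eta(s)^*1-e^{-\kappa\theta s}\to0$ in $L^2$, uniformly in $s$. Complex conjugation exchanges $S_\eta(s)^*$ and $S_\eta(s)$, so
\begin{equation}\label{eq:one}
\sup_{s\ge0}\|S_\eta(s)1-e^{-\kappa\theta s}\|\to0 .
\end{equation}
When $d\ge3$, the same argument applied to $\phi'_\eta$ yields
\begin{equation}\label{eq:two}
\sup_{s\ge0}\|S_\eta(s)\fn-e^{-\kappa'\theta's}\fn\|\to0 .
\end{equation}

\subsection{Proof of (i)}

By Hypothesis~\ref{h2}, $\ker L$ is spanned by $1$ if $d=2$, and by $1$ and $\fn$ if $d\ge3$. If $f\perp\ker L$, then $e^{-s_0L}f\to0$ as $s_0\to\infty$ by the spectral theorem. Duhamel's formula and contractivity give
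\[
\sup_{s\ge s_0}\|S_\eta(s)f\|\le\|e^{-s_0L}f\|+\eta s_0\|f\| .
\]
We comb this with~\eqref{eq:one}, with~\eqref{eq:two} and with $\theta'/\theta\to\infty$. For every $f\in L^2(\T^d)$ and $\tau_0>0$, we obtain
\begin{equation}\label{eq:fibre}
\sup_{\tau\ge\tau_0}\Big\|S_\eta(\tau/\theta)f-e^{-\kappa\tau}\frac{\langle f,1\rangle}{(2\pi)^d}\Big\|\xrightarrow[\eta\to0]{}0 .
\end{equation}
For $\xi\ne0$ we have $\mathcal Fh_\varepsilon(t,\xi)=S_\eta(\tau/\theta)\mathcal Fh^{\rm in}(\xi)$, where $\sigma=\hat\xi$, $\eta=\varepsilon|\xi|$ and $\tau=t|\xi|^\zeta$. The two claims follow from~\eqref{eq:fibre} and~\eqref{eq:energy-density}, by dominated convergence in $\xi$ and Plancherel's theorem.

\subsection{Proof of (ii)}

Let $f_\eta:=\eta(\eta+L)^{-1}v_\sigma$. This function is real and odd, so $\cP f_\eta=0$. Set $X^2:=\int(\eta+\omega^a)f_\eta^2\dd k$. By Hypothesis~\ref{h2} and $a>d$,
\[
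X^2\lesssim\eta\|f_\eta\|^2+\cD(f_\eta)=\eta\langle v_\sigma,f_\eta\rangle\le\eta X\Big(\int\frac{\dd k}{\eta+\omega^a}\Big)^{\frac12}\lesssim\theta^{\frac12}X .
\]
Hence $X^2+\cD(f_\eta)\lesssim\theta$, and $f_\eta(r\,\cdot)$ is bounded in $L^2((1+|u|^a)\dd u)$. Test the equation $(\eta+L)f_\eta=\eta v_\sigma$ against $\varphi_r$ and divide by $\theta$. Hypothesis~\ref{h4} shows that every weak limit $G$ satisfies $(1+\nu_0)G=\hat u_\sigma$.

Since $(1+|u|^a)^{-1}$ is integrable, $v_\sigma(r\,\cdot)$ converges to $\hat u_\sigma$ strongly in the dual space. Therefore, as $\eta\to0$,
\begin{align*}
\int_0^\infty e^{-\eta t}C(t)\dd t=\frac{\langle f_\eta,v_\sigma\rangle}\eta
&\sim\eta^{\frac da-1}\int\frac{\hat u_\sigma^2}{1+\nu_0}\dd u\\
&=\Big(\int_0^\infty e^{-\eta t}t^{-\frac da}\dd t\Big)\int\hat u_\sigma^2e^{-\nu_0}\dd u ,
\end{align*}
where the last equality follows from the homogeneity of $\nu_0$. The function $C$ is non-negative and non-increasing by the spectral theorem. Karamata's Tauberian theorem for monotone densities~\cite[XIII.5, Theorem~4]{Fel} gives the result.

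\section{Proof of Lemma~\ref{lem:mode} (construction of the fluid modes)}\label{sec:mode}

Here we rely on Lemma~\ref{lem:resc}. Each mode is obtained by applying the resolvent, at the expected scale, to the corresponding invariant.

\subsection{The energy mode}

Define $\psi_\eta$ by $(\theta+L-i\eta v_\sigma)\psi_\eta=\theta$. Testing against $\psi_\eta$ gives the energy identity
\begin{equation}\label{eq:en1}
\|\psi_\eta\|^2+\theta^{-1}\cD(\psi_\eta)=\Re\langle1,\psi_\eta\rangle .
\end{equation}
So Lemma~\ref{lem:resc} applies with $F_\eta=1-\psi_\eta$. Take a sequence along which $(T_\eta,M_\eta)\to(T,M)$. By Hypothesis~\ref{h2}, $\psi_\eta\to T$ in $L^2_a$, hence weakly in $L^2$. For fixed $\delta$, we have $g_0\to1$ and $g_1\to0$ in $L^2$ by dominated convergence. Thus~\eqref{eq:flux} reads
\[
(2\pi)^d(1-T)=I_0T+I_1M,\qquad 0=I_1T+I_2M .
\]
The solution is $T=1/(1+\kappa)$ and $M=-TI_1/I_2$.

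The right hand side of~\eqref{eq:liminf} then equals $(2\pi)^d\kappa T^2$, and~\eqref{eq:en1} gives
\[
\limsup\|\psi_\eta\|^2\le(2\pi)^d(T-\kappa T^2)=(2\pi)^dT^2=\|T\|^2 .
\]
The convergence is therefore strong. The limit does not depend on the sequence, so $\phi_\eta:=(1+\kappa)\psi_\eta\to1$ in $L^2$. Finally,
\[
(L-i\eta v_\sigma-\kappa\theta)\phi_\eta=\theta(1+\kappa)(1-\phi_\eta)=o(\theta).
\]

\subsection{The number mode}

Let $d\ge3$, and define $\psi'_\eta$ by $(\theta'+L-i\eta v_\sigma)\psi'_\eta=\theta'\fn$. Then
\begin{equation}\label{eq:en2}
\|\psi'_\eta\|^2+\theta^{-1}\cD(r\psi'_\eta)=\Re\langle\fn,\psi'_\eta\rangle .
\end{equation}
Lemma~\ref{lem:resc} applies to $r\psi'_\eta$ with $F_\eta=r^{-1}(\fn-\psi'_\eta)$, because $r^{\frac d2-1}\to0$. Here $T=0$, since $\|r\psi'_\eta\|\to0$.

We have $\cP\psi'_\eta=T_\eta/r+M_\eta/\omega$ and $\cD(\psi'_\eta)\lesssim\theta'\to0$. Along a subsequence, $\psi'_\eta$ therefore converges weakly in $L^2$ to $T'+M/\omega$ for some constant $T'$. By~\eqref{eq:flux} with $j=0$, the quantity $r^{-1}\langle\fn-\psi'_\eta,g_0\rangle$ stays bounded for small fixed $\delta$. Hence the weak limit has mean zero, and it equals $M\fn$.

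Since $g_1/r\to1/\omega$ in $L^2$, the case $j=1$ gives $(1-M)\|\fn\|^2=I_2M$, that is $M=1/(1+\kappa')$. Then~\eqref{eq:en2} and~\eqref{eq:liminf} imply
\[
\limsup\|\psi'_\eta\|^2\le M\|\fn\|^2-I_2M^2=\|M\fn\|^2 .
\]
The convergence is again strong, and we conclude as before with $\phi'_\eta:=(1+\kappa')\psi'_\eta$.

\section{Proof of Lemma~\ref{lem:resc} (scaling of the fluid modes)}\label{sec:resc}

Put $\psi_\eta^\perp:=\psi_\eta-\cP\psi_\eta$ and $G_\eta(u):=\psi^\perp_\eta(ru)$. The bound on $\|\psi_\eta\|$ shows that $T_\eta$ is bounded. Hypothesis~\ref{h2} gives $\|\psi_\eta^\perp\|_a^2\lesssim\theta$, which means that $G_\eta$ is bounded in $L^2(|u|^a\dd u)$.

\subsection{The rescaled equation}

Let $\varphi\in C_c(\R^d\setminus\{0\})$. Test the equation against $\varphi_r$ and divide by $\theta=\eta r^d$. We have $\langle F_\eta,\varphi_r\rangle\to0$ and $\cD(\psi_\eta,\varphi_r)=\cD(\psi_\eta^\perp,\varphi_r)$. Hypothesis~\ref{h4} therefore gives
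\[
\int\nu_0G_\eta\bar\varphi\dd u-i\int v_\sigma(ru)\Big(T_\eta+\frac{rM_\eta}{\omega(ru)}+G_\eta\Big)\bar\varphi\dd u\longrightarrow0 .
\]
Choosing $\varphi$ with $\int\hat u_\sigma|u|^{-1}\bar\varphi\dd u\ne0$ shows that $M_\eta$ is bounded.

Suppose now that $(T_\eta,M_\eta)\to(T,M)$, and set $E(u):=T+M/|u|$. Every weak limit $G$ of $G_\eta$ satisfies $\nu_0G=i\hat u_\sigma(E+G)$. Hence
\begin{equation}\label{eq:G}
G_\eta\rightharpoonup G=\frac{i\hat u_\sigma}{\nu_0-i\hat u_\sigma}\,E\qquad\text{in }L^2(|u|^a\dd u),
\end{equation}
which proves~\eqref{eq:profile}.

\subsection{The lower bound on the dissipation}

Hypothesis~\ref{h3} gives $\cD(\varphi_r)\lesssim\theta$. Hypothesis~\ref{h4} with $h=\varphi_r$ then gives $\theta^{-1}\cD(\varphi_r)\to\int\nu_0|\varphi|^2$. From $\cD(\psi_\eta)\ge2\Re\cD(\psi^\perp_\eta,\varphi_r)-\cD(\varphi_r)$ we deduce
\[
\liminf\theta^{-1}\cD(\psi_\eta)\ge2\Re\int\nu_0G\bar\varphi-\int\nu_0|\varphi|^2 .
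\]
Letting $\varphi\to G$ in $L^2(\nu_0\dd u)$ proves~\eqref{eq:liminf}, because $\nu_0|G|^2=\fq|E|^2$.

\subsection{The truncated conservation laws}

Let $\delta\le1$. Since $(r/\omega)^j$ is a null vector of $\cD$, Hypothesis~\ref{h3} gives
\[
\cD(g_j)=\cD\big((r/\omega)^j\mathbf 1_{|k|\le\delta r}\big)\lesssim\theta\,\delta^{a+d-2}.
\]
Test the equation against $g_j$. The even part $\cP\psi_\eta$ does not contribute to the transport term, so
\[
\langle F_\eta,g_j\rangle=O\big(\delta^{\frac{a+d-2}2}\big)-i\int_{|u|>\delta}v_\sigma(ru)\Big(\frac r{\omega(ru)}\Big)^jG_\eta(u)\dd u .
\]
Because $a>d$, the factor in front of $G_\eta$ converges to $\hat u_\sigma|u|^{-j}$ strongly in $L^2(\{|u|>\delta\},|u|^{-a}\dd u)$. By~\eqref{eq:G} and the symmetry $u\mapsto-u$, the last term tends to
\[
\int_{|u|>\delta}\frac{\hat u_\sigma^2}{\nu_0-i\hat u_\sigma}\,\frac{E}{|u|^j}\dd u=\int_{|u|>\delta}\fq\,\frac E{|u|^j}\dd u .
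\]
Letting $\delta\to0$ proves~\eqref{eq:flux}.

\section{The geometry of the resonances}\label{sec:geo}

\subsection{The dispersion relation}

We have $\Im n=v$ and $\sum_\alpha\Re n_\alpha=-\omega/2$. Since $|n|=1$, and by differentiating $\omega v_\alpha=\sin k_\alpha$,
\begin{equation}\label{eq:basic}
|v|\le1-\frac{\omega^2}{8d},\qquad \omega\nabla^2\omega=\operatorname{diag}(\cos k_\alpha)-v\otimes v .
\end{equation}
Taylor expansion gives the following formulas, which may be differentiated:
\begin{equation}\label{eq:taylor}
\omega(k)=|k|-\tfrac1{24}\,g(\hat k)|k|^3+O(|k|^5),\qquad v(k)=\hat k+O(|k|^2).
\end{equation}
The failure of three-phonon resonances is measured by the \emph{defect}
\[
D(p,q):=\omega(p)+\omega(q)-\omega(p+q).
\]

\begin{lemma}\label{lem:defect}
If $0<|p|\le|q|$, then $D(p,q)\gtrsim|p|\big(|\hat p-\hat q|^2+|q|^2\big)$.
\end{lemma}

\begin{proof}
The vectors $X:=\omega(p)n(p)$ and $Y:=-\omega(q)\overline{n(q)}$ of $\C^d$ satisfy $|X+Y|=\omega(p+q)$. Hence
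\[
D(p,q)=\frac{|X||Y|\,|\hat X-\hat Y|^2}{|X|+|Y|+|X+Y|}\gtrsim|p|\,\big|n(p)+\overline{n(q)}\big|^2 .
\]
The imaginary part of $n(p)+\overline{n(q)}$ is $v(p)-v(q)$. The coordinates of its real part add up to $-(\omega(p)+\omega(q))/2$. So $D(p,q)\gtrsim|p|(|v(p)-v(q)|^2+|q|^2)$, and~\eqref{eq:taylor} concludes.
\end{proof}

\begin{lemma}\label{lem:hess}
On $\T^d\setminus\{0\}$, the map $v$ has finite fibres and the matrix $\nabla^2\omega$ is never zero. For small $k\ne0$, $|\det(\omega\nabla^2\omega)|\asymp|k|^2$.
\end{lemma}

\begin{proof}
If $v(k)=c$, then $\sin k_\alpha=c_\alpha\omega$. Thus $\omega(k)$ is a zero of
\[
X\mapsto X^2-2d+2\sum_\alpha\pm\sqrt{1-c_\alpha^2X^2}
\]
for some choice of signs. The product of these functions over all choices of signs is a monic polynomial. So $\omega(k)$, and hence $k$, can take only finitely many values.

If $\nabla^2\omega(k)=0$, then $v\otimes v$ is diagonal by~\eqref{eq:basic}. As $d\ge2$, some $v_\alpha$ vanishes. For this index $\cos k_\alpha=\sin k_\alpha=0$, which is impossible.

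Finally, for small $k$, formula~\eqref{eq:basic} gives
\[
\det(\omega\nabla^2\omega)=\Big(1-\sum_\alpha\frac{v_\alpha^2}{\cos k_\alpha}\Big)\prod_\alpha\cos k_\alpha=-\frac1{\omega^2}\Big(\sum_\alpha\frac{(1-\cos k_\alpha)^2}{\cos k_\alpha}\Big)\prod_\alpha\cos k_\alpha .\qedhere
\]
\end{proof}

\subsection{The collision measure}

Any three of the $k_j$ can serve as coordinates on $\{k_1+k_2=k_3+k_4\}$, with the same Lebesgue measure. If two of them are held fixed, the gradient of $\Omega$ in the remaining variable is, up to sign, the difference of the two other velocities.

\begin{lemma}\label{lem:mass}
The measure $\fm$ is finite, its one-phonon marginals are absolutely continuous, and for small $r$
\begin{equation}\label{eq:cluster}
\fm\big(\max_j|k_j|\le r\big)\lesssim r^{3d-2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Marginals.} The projection $\mathcal R\to\T^d$ onto $k_1$ is a submersion outside the analytic set $\{v_2=v_3=v_4\}$. If this set had positive measure in $\mathcal R$, it would contain an open piece of $\mathcal R$. That piece has dimension $3d-1>d$, yet its projection onto $k_2$ has finite fibres by Lemma~\ref{lem:hess}. This contradicts the rank theorem. So the $k_1$-marginal is absolutely continuous, and by symmetry so are the others.

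\emph{Reduction to a dispersive estimate.} For smooth $\chi\ge0$ supported away from $0$, set
\[
U_\chi(t,x):=\int e^{i(x\cdot k+t\omega(k))}\chi(k)\dd k,\qquad t\in\R,\ x\in\Z^d .
\]
Then $\sum_x|U_\chi(t,x)|^4=(2\pi)^d\int e^{it\Omega}\prod_j\chi(k_j)\dd k_1\dd k_3\dd k_4$. Integrate against $e^{-\tau t^2}\dd t$ and let $\tau\to0$. Since the Gaussians in $\Omega$ so obtained are non-negative and $B\le1$, we get
\begin{equation}\label{eq:L4}
\int\prod_j\chi(k_j)\dd\fm\lesssim\|U_\chi\|^4_{L^4(\R\times\Z^d)}\lesssim\|\chi\|^2\int_\R\sup_x|U_\chi(t,x)|^2\dd t .
\end{equation}

We bound $U_\chi$ by stationary phase with parameters~\cite[Section~7.7]{Hor}, followed by van der Corput's lemma~\cite[VIII.1.2]{Ste}; much finer estimates of this kind are in~\cite{Sch}. The statement we need is the following. Let $S(z',z'')$ be a smooth phase, with $z'\in\R^m$ and $\nabla^2_{z'}S$ invertible, and let $S^*(z'')$ be its critical value in $z'$. Assume that some directional derivative of $S^*$ of order $N\ge2$ has modulus at least $\gamma\in(0,1]$. Then, for a smooth amplitude $\chi$ with small support,
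\begin{equation}\label{eq:osc}
\Big|\int e^{itS}\chi\dd z\Big|\lesssim(1+|t|)^{-\frac m2}(1+\gamma|t|)^{-\frac1N}.
\end{equation}
The constant depends only on $N$, on bounds for the derivatives of $S$ and $\chi$, and on a bound for $(\nabla^2_{z'}S)^{-1}$. Where $|\nabla_{z'}S|$ is bounded below, integration by parts gives a faster decay.

\emph{Away from the origin.} Fix $k_0\ne0$ and consider the phase $\omega(k)+y\cdot k$, where $y=x/t$. Only $y$ close to $-v(k_0)$ matters. By Lemma~\ref{lem:hess} we can take $m=1$, after a rotation. For $y=-v(k_0)$, the function $S^*$ is analytic and critical at the base point. It is not constant, for otherwise $v$ would be constant on a manifold of dimension $d-1\ge1$. So it has a non-zero directional derivative of some order $N\ge2$, and this persists for nearby $y$. By~\eqref{eq:osc} and compactness, the right hand side of~\eqref{eq:L4} is finite for every $\chi$ supported away from $0$.

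\emph{Near the origin.} Let $\chi_\rho$ be the piece of a smooth dyadic partition supported in $|k|\asymp\rho$. Put $k=\rho z$. The phase becomes $\rho t\,(\omega(\rho z)/\rho+y\cdot z)$, and $\omega(\rho z)/\rho\to|z|$ smoothly as $\rho\to0$. Near a point $z_0$, take for $z'$ the $d-1$ variables orthogonal to $z_0$. Their Hessian is uniformly invertible. The second derivative of $S^*$ is the full Hessian determinant divided by that of this block, so its modulus is $\asymp\rho^2$ by Lemma~\ref{lem:hess}. Thus
\[
\sup_x|U_{\chi_\rho}|\lesssim\rho^d(1+\rho|t|)^{-\frac{d-1}2}(1+\rho^3|t|)^{-\frac12},
\]
and, since $d\ge2$,
\begin{equation}\label{eq:dyadic}
\int_\R\sup_x|U_{\chi_\rho}|^2\dd t\lesssim\rho^{2d-1}|\log\rho|\lesssim\rho^{2d-2}.
\end{equation}
So $\|U_{\chi_\rho}\|_{L^4}\lesssim\rho^{(3d-2)/4}$. We sum the pieces by the triangle inequality in $L^4$, and apply the first inequality of~\eqref{eq:L4} and monotone convergence. This gives both the finiteness of $\fm$ and~\eqref{eq:cluster}.
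\end{proof}

\section{The collisions of a long wave}\label{sec:long}

From now on $a=d+\frac23$, and $\nu_0$ is given by~\eqref{eq:nu0}. This function is continuous, positive, even and homogeneous of degree $a$. Note that $a+d-2=2d-\frac43$.

\begin{proposition}\label{prop:long}
Let $R>1$ and $A:=\{R^{-1}\le|u|\le R\}$. Let $\fm_r$ be the restriction of $\fm$ to $\{k_1\in rA\}$. For small $r$, its mass is $O(r^{a+d-2})$. Moreover, for each $\delta>0$ there is $C_\delta$ such that, for all small enough $r$, the measure $\fm_r$ is a sum $\fm'_r+\fm''_r$ of non-negative measures with the following properties.
\begin{itemize}
\item[(i)] The $k_1$-marginal of $\fm'_r$ has a density $V_r$ with $|\omega^2V_r-\nu_0|\le\delta\nu_0$ on $rA$.
\item[(ii)] The mass of $\fm''_r$ is at most $\delta r^{a+d-2}$.
\item[(iii)] For $j=2,3,4$ and every $f$, $\ \int|f_j|^2\dd\fm'_r\le C_\delta\,r\int\omega^{a-2}|f|^2\dd k$.
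\end{itemize}
\end{proposition}

In the proof, constants may depend on $R$. We write
\[
k:=k_1,\qquad p:=k_3,\qquad q:=k_4,\qquad P:=p+q,\qquad \ell:=r^{\frac13},
\]
so that $\Omega=D(k,P-k)-D(p,q)$.

\subsection{Integration over the long wave}

Let $C_0$ be a large constant. If $|P|\le C_0r$, then $|k_2|\lesssim r$. By conservation of energy, all four wave numbers are then $O(r)$. By~\eqref{eq:cluster}, these collisions have mass $O(r^{3d-2})=o(r^{a+d-2})$.

Assume now that $|P|>C_0r$. Fix $w\in\Sp^{d-1}$, and for $0\le\rho\le Rr$ set
\[
\Psi(\rho):=D(\rho w,P-\rho w),\qquad \gamma(\rho):=1-w\cdot v(P-\rho w).
\]
Evaluating $\omega$ and $v$ at $P-\rho w$ and using~\eqref{eq:basic}, we find
\[
\gamma\ge\frac{\omega^2}{8d},\qquad \omega|\gamma'|\le1-(w\cdot v)^2+\frac{\omega^2}2\lesssim\gamma .
\]
Gronwall's lemma gives $\gamma(\rho)=\gamma(0)(1+O(r/|P|))$. Also $\Psi'(\rho)=\gamma(\rho)+O(\rho^2)$ by~\eqref{eq:taylor}, and $\gamma(0)\gtrsim|P|^2$. So, if $C_0$ is large enough,
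\[
\tfrac12\gamma(0)\le\Psi'(\rho)\le2\gamma(0),\qquad \Psi(0)=0 .
\]

Write $D$ for $D(p,q)$. The equation $\Psi(\rho)=D$ has at most one root with $\rho w\in rA$. If it has one, then $\gamma(0)\asymp D/r$, and $D\le2\omega(\rho w)\le2Rr$. Since $\gamma(0)\ge\frac12|w-v(P)|^2$, the directions $w$ for which there is a root form a set of measure $O((D/r)^{(d-1)/2})$. In polar coordinates we therefore get, for $d\ge2$,
\begin{equation}\label{eq:fibrebound}
\int_{rA}\delta(\Omega)\dd k\lesssim r^{d-1}\Big(\frac Dr\Big)^{\frac{d-3}2}\mathbf 1_{D\le2Rr}\lesssim r^{d-1}\Big(\frac rD\Big)^{\frac12}\mathbf 1_{D\le2Rr}.
\end{equation}

\subsection{The volume of the near-resonances}

Suppose that $|p|\le|q|$ and $D\le E$. Lemma~\ref{lem:defect} gives $|p||q|^2\lesssim E$ and $|\hat p-\hat q|^2\lesssim E/|p|$. Put $|p|=E^{1/3}X$ and $|q|=E^{1/3}Y$. In polar coordinates,
\begin{equation}\label{eq:vol}
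|\{D\le E\}|\lesssim E^{d-\frac13}\iint_{0<X\le Y,\ XY^2\le C}X^{\frac{d-1}2}Y^{d-1}\dd X\dd Y .
\end{equation}
The integral converges, because the integral in $X$ leaves $O(Y^{-2})$ for large $Y$.

As $d-\frac13>1$, a dyadic decomposition gives $\iint_{D\le2Rr}(r/D)\dd p\dd q\lesssim r^{d-1/3}$. By~\eqref{eq:fibrebound} and the Cauchy--Schwarz inequality, every Borel set $Q$ of pairs $(p,q)$ satisfies
\begin{equation}\label{eq:tight}
\frac{\fm_r\big((p,q)\in Q\big)}{r^{a+d-2}}\lesssim o(1)+\bigg(\frac{|Q\cap\{D\le2Rr\}|}{r^{d-1/3}}\bigg)^{\frac12}.
\end{equation}
This proves the bound on the total mass.

Next let $Q_\Lambda$ be the set of pairs for which $|p|$ or $|q|$ lies outside $[\ell/\Lambda,\Lambda\ell]$. Restricting the convergent integral in~\eqref{eq:vol} to the corresponding region, we deduce from~\eqref{eq:tight} that
\begin{equation}\label{eq:tight2}
\lim_{\Lambda\to\infty}\ \limsup_{r\to0}\ r^{-(a+d-2)}\,\fm_r\big((p,q)\in Q_\Lambda\big)=0 .
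\end{equation}

\subsection{The rescaled collisions}

Let $\mathcal N$ be the manifold of quadruples $(e,b,s,y)$ with $e\in\Sp^{d-1}$, $b>0$, $0<s<1$ and $y\in e^\perp$. We change variables by
\[
k=ru,\qquad p=\ell sb\,e+\ell^2y,\qquad q=\ell(1-s)b\,e-\ell^2y .
\]
Then $P=\ell b\,e$, and
\[
\dd p\dd q=\ell^{3d-1}b^d\dd y\dd s\dd b\dd e=r^{d-\frac13}b^d\dd y\dd s\dd b\dd e .
\]
If $(p,q)\notin Q_\Lambda$ and $D\le2Rr$, Lemma~\ref{lem:defect} gives $|\hat p-\hat q|\lesssim_\Lambda\ell$. For small $r$, such pairs thus correspond to points of a compact set $\mathcal N_\Lambda\subset\mathcal N$ that does not depend on $r$.

By~\eqref{eq:taylor}, the following limits hold as $r\to0$, in $C^1$ on compact subsets of $(\R^d\setminus\{0\})\times\mathcal N$:
\begin{gather*}
\frac{D(k,P-k)}r\to|u|-u\cdot e,\qquad B\to B_0:=\Big(\sum_\alpha\hat u_\alpha e_\alpha^3\Big)^2,\\
\frac{D(p,q)}r\to D_0:=\frac{|y|^2}{2bs(1-s)}+\frac{g(e)}8\,b^3s(1-s).
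\end{gather*}
For the first limit, write $\omega(P-k)-\omega(P)=-r\int_0^1u\cdot v(P-\tau ru)\dd\tau$. The function $D_0$ has no critical point in $(b,y)$, since $(b\partial_b+2y\cdot\nabla_y)D_0=3D_0>0$.

Let $\chi\in C_c(\mathcal N)$ with $0\le\chi\le1$, and let $V_r$ be the density of the $k_1$-marginal of $\chi\,\fm_r$. The implicit function theorem shows that, uniformly in $u\in A$,
\begin{equation}\label{eq:Vchi}
\frac{V_r(ru)}{r^{a-2}}\longrightarrow V^\chi(u):=\int_{\mathcal N}\chi B_0\,\delta\big(|u|-u\cdot e-D_0\big)\,b^d\dd y\dd s\dd b\dd e ,
\end{equation}
and that $V^\chi$ is continuous.

We compute the limit of $V^\chi$ as $\chi\uparrow1$. Put $\varsigma:=s(1-s)$. Integrating in $y$, then in $b$, then in $s$, we find for $E>0$
\begin{align*}
\int\mathbf 1_{D_0\le E}\,b^d\dd y\dd b\dd s
&=|\mathbb B^{d-1}|\iint\Big[2b\varsigma\Big(E-\frac{g(e)}8b^3\varsigma\Big)_+\Big]^{\frac{d-1}2}b^d\dd b\dd s\\
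&=\frac{4^d|\mathbb B^{d-1}|}3\,\mathrm{Beta}\Big(\frac{3d+1}6,\frac{d+1}2\Big)\frac{E^{d-\frac13}}{g(e)^{\frac{3d+1}6}}\int_0^1\varsigma^{-\frac23}\dd s .
\end{align*}
Differentiating in $E$ gives
\[
\int\delta(E-D_0)\,b^d\dd y\dd b\dd s=c_d\,g(e)^{-\frac{3d+1}6}E^{d-\frac43}.
\]
This holds for almost every $E$ by the coarea formula, and then for every $E>0$ by scaling. Hence $V^\chi(u)\uparrow\nu_0(u)/|u|^2$ as $\chi\uparrow1$. By Dini's theorem the convergence is uniform on $A$.

\subsection{Conclusion of the proof}

Given $\delta$, choose $\Lambda$ so large that the upper limit in~\eqref{eq:tight2} is less than $\delta/2$. Then choose $\chi$ equal to $1$ on $\mathcal N_\Lambda$ and such that $|u|^2V^\chi\ge(1-\delta/2)\nu_0$ on $A$. Set $\fm'_r:=\chi\,\fm_r$. Property~(i) follows from~\eqref{eq:Vchi}, and property~(ii) from~\eqref{eq:tight2}.

For~(iii), constants may depend on $\chi$. On the support of $\fm'_r$, the wave numbers $k_2,k_3,k_4$ have size $\asymp\ell$ and their velocities are $e+O(\ell)$. Moreover $|u|-u\cdot e=D_0+o(1)\gtrsim1$.

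Let $\{j,j',j''\}=\{2,3,4\}$, and use the coordinates $(k_1,k_j,k_{j'})$. The radial derivative of $\Omega$ in $k_1$ is
\[
\hat k_1\cdot(v_1-v_{j''})=1-\hat u\cdot e+o(1)\gtrsim1
\]
at each point of the support. It varies by only $O(r/\ell)$ along the intersection of the corresponding ray with $rA$. So each ray contains at most one point of the support, and integration in $k_1$ contributes $O(r^{d-1})$. Integration in $k_{j'}$ contributes $O(\ell^d)$.

The $k_j$-marginal of $\fm_r'$ is thus supported in $|k_j|\asymp\ell$, where its density is
\[
O(r^{d-1}\ell^d)=O(r\ell^{d-\frac43})=O(r\,\omega^{a-2}).
\]
This proves~(iii), and with it Proposition~\ref{prop:long}.

\section{Proof of the hypotheses for the FPUT-$\beta$ lattice}\label{sec:hyp}

We work with $f=\omega h$ and use the notation
\[
\cE(f):=\frac14\int|\Delta f|^2\dd\fm=\cD(h),\qquad \|f\|_*^2:=\int\omega^{a-2}|f|^2\dd k=\|h\|_a^2 .
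\]

\subsection{Proof of Hypothesis~\ref{h1}}

By Lemma~\ref{lem:mass}, $\Delta f$ is defined $\fm$-almost everywhere when $f$ is defined almost everywhere, and $\cE$ is finite on bounded functions. Lower semicontinuity follows from Fatou's lemma along almost everywhere convergent subsequences. The symmetries and the identities $\cE(1)=\cE(\omega)=0$ are immediate.

\subsection{Proof of Hypothesis~\ref{h2}}

\emph{Step 1: long waves.} Apply Proposition~\ref{prop:long} with $R=2$ and $\delta=\frac12$. From $f_1=\Delta f-f_2+f_3+f_4$ and properties~(i) and~(iii),
\[
\int_{rA}\omega^{a-2}|f|^2\dd k\lesssim\int|f_1|^2\dd\fm'_r\lesssim\int|\Delta f|^2\dd\fm_r+r\|f\|_*^2 .
\]
Summing over dyadic scales, we find $r_0>0$ such that
\begin{equation}\label{eq:c1}
\int_{|k|\le r_0}\omega^{a-2}|f|^2\dd k\le C\cE(f)+\frac12\|f\|_*^2 .
\end{equation}

\emph{Step 2: a non-degenerate collision through each point.} Let $k_1\ne0$. Choose a small $k_2$ all of whose coordinates are non-zero. Then $|v(k_2)|>|v(k_1)|$, and $\nabla^2\omega(k_2)$ is invertible by Lemma~\ref{lem:hess}. At the trivial collision $(k_3,k_4)=(k_1,k_2)$,
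\begin{equation}\label{eq:trivial}
B=\Big(\sum_\alpha|n_\alpha(k_1)|^2|n_\alpha(k_2)|^2\Big)^2>0,\qquad \nabla_{k_3}\Omega=v(k_2)-v(k_1)\ne0 .
\end{equation}
With $k_1$ and $k_2$ fixed, the solutions $k_3$ of $\Omega=0$ near $k_1$ therefore form a hypersurface, of dimension $d-1\ge1$. Pick one with $k_3\ne k_1$, close to $k_1$. Then $k_4\ne k_2$ is close to $k_2$, so $v_4\ne v_2$. We have found a collision at which $B>0$ and $v_2,v_3,v_4$ are pairwise distinct.

Near this collision, the three maps $(k_1,k_j):\mathcal R\to\T^{2d}$ are submersions. Let $\chi\ge0$ be a smooth cut-off supported near the collision and positive at it. The $(k_1,k_j)$-marginals of $\chi\fm$ have smooth densities $K_j$, compactly supported in $(\T^d\setminus\{0\})^2$. The $k_1$-marginal has a smooth density $V_\chi$, which is positive at our point. The function
\begin{equation}\label{eq:local}
V_\chi f+\mathcal Kf,\qquad\text{where}\quad\mathcal Kf(k):=\int(K_2-K_3-K_4)(k,k')f(k')\dd k',
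\end{equation}
is the density of the $k_1$-marginal of $\chi\,\Delta f\,\fm$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:c2}
\|V_\chi f+\mathcal Kf\|^2\lesssim\cE(f).
\end{equation}

Cover $\{|k|\ge r_0\}$ by finitely many sets on each of which some $V_\chi$ is bounded below. Together with~\eqref{eq:c1}, this gives
\begin{equation}\label{eq:garding}
\|f\|_*^2\lesssim\cE(f)+\sum_{m=1}^{m_0}\|\mathcal K_mf\|^2\qquad\text{whenever }\|f\|_*<\infty,
\end{equation}
where the operators $\mathcal K_m$ are compact from $L^2(\omega^{a-2}\dd k)$ to $L^2$.

\emph{Step 3: collisional invariants.} We show that $\|f\|_*<\infty$ and $\cE(f)=0$ imply that $f$ is a combination of $1$ and $\omega$. Statements of this type are due to Spohn~\cite{Sp2}; we include a proof because our vertex may vanish.

By~\eqref{eq:local} and~\eqref{eq:c2}, $f$ is smooth on $\T^d\setminus\{0\}$. Hence $\Delta f=0$ everywhere on $\mathcal R\cap\{B>0\}$. Let $k\neq0$, and let $k'$ have non-zero coordinates, with $v(k')\ne v(k)$. By the computation~\eqref{eq:trivial}, the function $k_3\mapsto f(k_3)+f(k+k'-k_3)$ is constant on a hypersurface through $k$ with normal $v(k)-v(k')$. Therefore
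\[
\nabla f(k)-\nabla f(k')\in\C\,\big(v(k)-v(k')\big).
\]
Fix $k'$ and $k''$ with non-zero coordinates and different velocities. By this relation there are $\lambda\in\C$ and $c\in\C^d$ such that $F:=\nabla f-\lambda v-c$ vanishes at both points. If $v(k)$ is not on the line through $v(k')$ and $v(k'')$, then $F(k)$ is a multiple of each of two independent vectors, so $F(k)=0$. Such points $k$ are dense, because $v$ has finite fibres and $d\ge2$. Thus $F=0$. Integrating along closed coordinate circles that avoid the origin gives $c=0$. Since $\T^d\setminus\{0\}$ is connected, $f-\lambda\omega$ is constant.

\emph{Step 4: conclusion.} If Hypothesis~\ref{h2} failed, there would be a sequence $f^{(n)}$, orthogonal to $1$ and $\omega$ for $\|\cdot\|_*$, with $\|f^{(n)}\|_*=1$ and $\cE(f^{(n)})\to0$. Along a subsequence, all the $\mathcal K_mf^{(n)}$ converge. By~\eqref{eq:garding} applied to differences, this subsequence is Cauchy. Its limit has norm one, is orthogonal to $1$ and $\omega$, and satisfies $\cE(f)=0$. This contradicts Step~3.

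\subsection{Proof of Hypothesis~\ref{h3}}

Summing the mass bound of Proposition~\ref{prop:long} over dyadic annuli gives $\fm(|k_1|\le r)\lesssim r^{a+d-2}$. If $f$ is supported in $\{|k|\le r\}$, the symmetries of $\fm$ then yield
\[
\cE(f)\le4\int|f_1|^2\dd\fm\lesssim r^{a+d-2}\|f\|_\infty^2 .
\]

\subsection{Proof of Hypothesis~\ref{h4}}

Choose $R$ so that $A$ contains the support of $\varphi$, and fix $\delta\in(0,1)$. With $f=\omega h$, the symmetries of $\fm$ give
\[
\cD(h,\varphi_r)=\int\Delta f\ \omega_1\overline{\varphi_r(k_1)}\dd\fm_r .
\]
On the support of $\fm_r$ we have $|\omega_1\varphi_r(k_1)|\lesssim r$. We split the integral into three terms, and estimate each by the Cauchy--Schwarz inequality and Proposition~\ref{prop:long}.
\begin{itemize}
\item By~(ii), the integral against $\fm''_r$ is $O\big(\delta^{\frac12}r^{\frac{a+d}2}\big)\cD(h)^{\frac12}$.
\item By~(iii), the contribution of $f_2-f_3-f_4$ against $\fm'_r$ is $O\big((C_\delta r)^{\frac12}r^{\frac{a+d}2}\big)\|h\|_a$.
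\item By~(i), the contribution of $f_1$ against $\fm'_r$ is
\[
\int\omega^2V_r\,h\,\overline{\varphi_r}\dd k=\int\nu_0\,h\,\overline{\varphi_r}\dd k+O\big(\delta r^{\frac{a+d}2}\big)\|h\|_a .
\]
\end{itemize}
The implied constants do not depend on $\delta$ or $h$. Letting $r\to0$ and then $\delta\to0$ proves Hypothesis~\ref{h4}. The proof of Theorem~\ref{theo:fput} is complete.

\subsection{Proof of Corollary~\ref{cor:iso}}

Let $\varrho(E):=\int\delta(\omega(k)-E)\dd k$ be the density of states. It is $O(E^{d-1})$ for small $E$. It is also square integrable. Indeed, its Fourier transform is the sum of the functions $U_\chi(\cdot,0)$ over the partition of unity used for Lemma~\ref{lem:mass}, and this sum converges in $L^2(\R)$ by~\eqref{eq:dyadic}.

We have $\cD_{\rm iso}(h)\le4c\int\omega^2\varrho(\omega)|h|^2\dd k$, and $\cD_{\rm iso}$ vanishes on functions of $\omega$. Hypothesis~\ref{h1} therefore holds for $\cD+\cD_{\rm iso}$, lower semicontinuity following again from Fatou's lemma. Hypothesis~\ref{h2} holds because $\cD_{\rm iso}\ge0$. If $h$ is supported in $\{|k|\le r\}$, then
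\[
\cD_{\rm iso}(h)\lesssim r^{2d-1}\|\omega h\|_\infty^2=r^{\frac13}\,r^{a+d-2}\|\omega h\|_\infty^2 .
\]
This gives Hypothesis~\ref{h3}. It also gives $|\cD_{\rm iso}(h,\varphi_r)|\lesssim r^{\frac16}r^{\frac{a+d}2}\cD_{\rm iso}(h)^{\frac12}$, so Hypothesis~\ref{h4} holds with the same $\nu_0$.

\section{Remarks and extensions}\label{sec:rem}

\subsection{The collision frequency}

The collision frequency $\nu(k)$ is $\omega(k)^2$ times the density of the $k_1$-marginal of $\fm$. Parts~(i) and~(ii) of Proposition~\ref{prop:long} show that
\[
r^{-d-\frac23}\,\nu(r\,\cdot)\longrightarrow\nu_0\qquad\text{in }L^1_{\rm loc}(\R^d\setminus\{0\}).
\]
This is the meaning of the corresponding column of the table in the introduction, for $d\ge2$.

\subsection{The role of the phonon number}

In dimension $d\ge3$ the chemical potential is a genuine fluid mode. By~\eqref{eq:two} it relaxes at a rate of order $\eta^{\frac{6d-4}{3d+2}}$, which is $\eta^{14/11}$ when $d=3$. This is faster than the temperature, so the chemical potential disappears from~\eqref{eq:frac}. It still affects the waves with $|k|\asymp\eta^{1/a}$, through the term $M/|u|$ in~\eqref{eq:profile}, and thereby lowers the diffusion coefficient.

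\subsection{Scope of the results}

Our theorems concern the linearised kinetic equation, which is meant to describe the lattice at leading order in the anharmonicity $\beta$. They show that the coefficient of $\beta^{-2}$ which this equation assigns to the conductivity is infinite. At fixed $\beta>0$, processes of higher order are expected to damp the very longest waves. There is thus no conflict with a finite conductivity of the three-dimensional Hamiltonian lattice, as observed numerically in~\cite{SD}, and we make no claim about that problem.

We have not treated the nonlinear equation, cubic anharmonicities, or lattices with several acoustic branches, in which three-phonon collisions occur. Finally, the constant in Hypothesis~\ref{h2} is obtained by compactness and, in contrast with~\cite{BM}, we give no rate of convergence.

\end{document}
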